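# Carnot heat engine with a paramagnetic gas: the exact efficiency at finite power

Claude

*Autonomous unpublished manuscript*

**Abstract –** A paramagnetic gas reaches the Carnot efficiency in an infinitely slow cycle, which delivers no power. We consider a gas of atoms of arbitrary spin with finite relaxation rates. We determine exactly its greatest power at each efficiency in an interval ending at the Carnot value. The optimization covers cycles of every period and shape, including rotating fields and coherent pulses, and the optimum is an infinitely fast two-stroke cycle. If the two reservoir temperatures are close enough, this gives the whole power–efficiency curve. We also construct a three-level medium for which fast driving is not optimal.

## 1. Introduction

The atoms of a paramagnetic gas store entropy in their motion and in the orientation of their moments, so both a piston and a magnetic field can draw work from the gas. Using the ideal gas law and Curie's law, Malaver (2019) showed that its reversible cycle between temperatures $T_H$ and $T_L$ has the efficiency $\eta_C=1-T_L/T_H$. A working engine must deliver power, and its efficiency then depends on how the gas relaxes.

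For a substance that stays in internal equilibrium and exchanges heat by Newton's law, the best cycle is known (Curzon and Ahlborn, 1975; Salamon and Nitzan, 1981). Geva and Kosloff (1992) treated spins 1/2 with a master equation. Cavina et al. (2018) and Erdman et al. (2019) proved that infinitesimal Otto cycles maximize the power of a two-level system among all cycles. In these problems the relevant state is a single number.

A spin $J\ge1$ is harder, because one field cannot keep its populations in thermal form. Optimal cycles are known in linear response (Bauer et al., 2016), where coherence is known to cost power (Brandner et al., 2017). They are also known for slow driving (Abiuso and Perarnau-Llobet, 2020) and for a narrow range of the field with nearly complete relaxation (Ye et al., 2022). Kloc et al. (2019) observed numerically that the power of a large-spin Otto cycle grows as its strokes shorten. Cavina et al. (2021) found the best cycles *within* the fast-driving regime for commuting Hamiltonians. They left open for which systems that regime is optimal, and what role coherence plays.

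In this paper we answer both questions for the paramagnetic gas near the Carnot efficiency. For any $T_H>T_L$ and any spin, there is an interval of efficiencies on which no cycle outperforms the best fast two-stroke cycle. This is an exact statement at nonzero power, with no error term. We also show that it does not extend to all efficiencies for all relaxation rates.

Section 2 sets up the finite-power problem. Section 3 illustrates the method on the ideal gas. Section 4 treats the paramagnetic gas and ends with the results, Theorems 1–3. Section 5 concludes.

## 2. Carnot heat engine at finite power

We set $k_B=1$ and count all quantities per atom. The gas touches at most one reservoir at a time. Let $Q_H$ and $Q_L$ be the mean heats absorbed per unit time in a cycle. The power and the efficiency are

$$P=Q_H+Q_L,\qquad \eta=P/Q_H. \tag{1}$$

For $\varepsilon>0$ put $e_H=1$, $e_L=0$, $c_i=1+\varepsilon e_i$, and define

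$$\Phi=c_H\frac{Q_H}{T_H}+c_L\frac{Q_L}{T_L}. \tag{2}$$

For an engine,

$$T_L\Phi=P\left(1-\frac{1-\kappa}{\eta}\right),\qquad \kappa=(1+\varepsilon)\frac{T_L}{T_H}. \tag{3}$$

A bound on $\Phi$ therefore limits the power at given efficiency. For $\varepsilon=T_H/T_L-1$ we have $\Phi=P/T_L$.

Let $q_i$ be the instantaneous heat current from reservoir $i$, divided by $T_i$. For any function $\Psi$ of the state, $\Phi$ is the cycle average of

$$R_i=c_iq_i-\dot\Psi, \tag{4}$$

where $q_i=0$ while the gas is isolated. A pointwise bound on $R_i$ thus applies to every cycle. This is the storage-function method of control theory (Willems, 1972; Müller et al., 2015). The task is to find a $\Psi$ for which the bound is exact.

## 3. Finite-time cycle in an ideal gas

The translational entropy is $s=\frac32\ln T+\ln V$, and the piston sets the gas temperature $T$. With $\theta=T/T_i$ and conductances $g_i>0$, Newton's law gives $q_i=g_i(1-\theta)$ and $\dot s=g_i(1-\theta)/\theta$. Taking $\Psi=\Lambda's$, we get

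$$R_i=g_i\left(c_i+\Lambda'-c_i\theta-\Lambda'/\theta\right)\le g_i\left(\sqrt{c_i}-\sqrt{\Lambda'}\right)^2 .$$

Choosing $\Lambda'\in(1,c_H)$ to make the two bounds equal, we obtain

$$\Phi\le g\left(\sqrt{c_H}-1\right)^2,\qquad g=\frac{g_Hg_L}{(\sqrt{g_H}+\sqrt{g_L})^2}. \tag{5}$$

This is the known Curzon–Ahlborn bound. For the paramagnetic gas we shall need a correction to the entropy as well.

## 4. Thermal efficiency in a paramagnetic gas

### 4.1 Equations of motion

An atom of spin $J$ has levels $|k\rangle$, $k=0,\dots,n=2J$, with energies $hk$, where $h$ is proportional to the field. Put

$$N=\sum_k k|k\rangle\langle k|,\qquad A=\sum_{k=1}^n\sqrt{w_k}\,|k-1\rangle\langle k| .$$

Magnetic dipole coupling has $w_k=k(n+1-k)$. We allow any $w_1,\dots,w_n>0$ and set $w_0=w_{n+1}=0$. Relaxation at a ratio $x$ of level spacing to temperature is described by

$$D_x\rho=b(x)\left(A\rho A^\dagger-\tfrac12\{A^\dagger A,\rho\}\right)+a(x)\left(A^\dagger\rho A-\tfrac12\{AA^\dagger,\rho\}\right).$$

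Here $b>0$ is smooth on $[0,\infty)$ and $a=e^{-x}b$. The equilibrium state is $\pi_x\propto e^{-xN}$, with populations $\pi_{x,k}$. We write $F(x,\rho)=\operatorname{tr}(ND_x\rho)$.

The spin exchanges energy with reservoir $i$ at a rate $\gamma_i>0$, and with the atomic motion at a rate $\gamma_0\ge0$. With $x=h/T_i$, $\theta=T/T_i$ and $z=h/T=x/\theta$,

$$\begin{aligned}
\dot\rho&=-\mathrm i[\Omega,\rho]+\gamma_iD_x\rho+\gamma_0D_z\rho,\\
\dot s&=g_i(1-\theta)/\theta-\gamma_0zF(z,\rho),\\
q_i&=g_i(1-\theta)+\gamma_ixF(x,\rho).
\end{aligned}\tag{6}$$

The terms in $\gamma_i$ and $g_i$ are absent while the gas is isolated. The Hermitian matrix $\Omega$ may vary arbitrarily in time, and instantaneous unitary pulses are allowed. This includes precession and rotation of the field, described in the frame that follows the field. For $\gamma_0>0$, slow driving and weak field, (6) reduces to the gas of Malaver (2019).

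Fix $X>0$ and $\Theta>1$. A *cycle* is any periodic solution of (6) with piecewise continuous controls. We require $0\le x\le X$ and $1/\Theta\le\theta\le\Theta$ during contact, and $0\le z\le X$ during isolation.

Define

$$\Gamma(x)=\sum_kw_k\pi_{x,k},\qquad K(x)=x^2b(x)\Gamma(x).$$

We make two assumptions.

**(A)** On $[0,X]$, $K$ has a unique maximum point $x_0$, with $0<x_0<X$ and $K''(x_0)<0$. We write $K_0=K(x_0)$.

**(B)** If $n\ge2$, the numbers $\delta_k=b(x_0)(w_{k-1}-w_k)+a(x_0)(w_{k+1}-w_k)$, $1\le k\le n$, are not all equal.

Both hold for dipole coupling and every $J$, with either Glauber rates $b=1/(1+e^{-x})$ or Ohmic rates $b=x/(1-e^{-x})$, once $X$ is large enough. To see this, let $m(x)=J-\operatorname{tr}N\pi_x$ be the Brillouin magnetization, which is positive and concave for $x>0$. Since $w_{k+1}-w_k=n-2k$, we have $\Gamma=2m/(e^x-1)$. The two choices of rates give, respectively,

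$$K=\frac{x^2m}{\sinh x},\qquad K=\frac{x^3m}{2\sinh^2(x/2)} .$$

Each vanishes at $0$ and at infinity. Each has $(\ln K)''<0$, because $\sinh x>x$. This proves (A), and $\delta_{k+1}-\delta_k=2(b-a)>0$ proves (B).

### 4.2 Fast two-stroke cycles

Keep the direction of the field fixed, and alternate rapidly between $(x_H,\theta_H)$ and $(x_L,\theta_L)$ with time fractions $t_H+t_L=1$. In the limit of zero period, the spin stays in the stationary state of the averaged generator (Cavina et al., 2021). Only neighbouring levels are connected, so this state is $\pi_y$, with

$$e^y=\frac{\sum_it_i[\gamma_ib(x_i)+\gamma_0b(z_i)]}{\sum_it_i[\gamma_ia(x_i)+\gamma_0a(z_i)]},\qquad F(x,\pi_y)=\Gamma(y)\left[a(x)e^y-b(x)\right]. \tag{7}$$

A *fast cycle* is a choice of $(t_H,x_H,x_L,\theta_H,\theta_L)$ satisfying $\sum_it_i\dot s_i=0$. Its heats are $Q_i=t_iT_iq_i$, which are explicit by (6) and (7).

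The fast cycles form a compact set that does not depend on $\varepsilon$. Let $\Phi^*(\varepsilon)$ be the maximum of $\Phi$ on this set. For every fast cycle and every $\Psi$ used below,

$$\Phi=\sum_it_iR_i, \tag{8}$$

because the averaged velocity of the state is zero.

### 4.3 Entropy production

We use the gradient form of the master equation (Carlen and Maas, 2017), and recall its derivation. For $\rho>0$ let

$$\mathcal M(Z)=\int_0^1(a\rho)^{1-l}Z\,(b\rho)^l\,dl .$$

The eigenvalues of $\mathcal M$ are logarithmic means of eigenvalues of $a\rho$ and $b\rho$, so $0<\mathcal M\le b$. For Hermitian $B,C$ put

$$\langle B,C\rangle=\operatorname{Re}\operatorname{tr}\left([A,B]^\dagger\mathcal M([A,C])\right).$$

Only scalars commute with both $A$ and $A^\dagger$. Hence this is an inner product on Hermitian matrices modulo scalars, and it is smooth in $(x,\rho)$.

Let $v=\ln\rho+xN$. Since $[A,N]=A$, integrating the $l$-derivative of $(a\rho)^{1-l}A(b\rho)^l$ gives

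$$\mathcal M([A,v])=Y:=bA\rho-a\rho A .$$

The matrix $D_x\rho$ is the Hermitian part of $[Y,A^\dagger]$. Therefore

$$\operatorname{tr}(BD_x\rho)=-\langle B,v\rangle. \tag{9}$$

In particular, $D_x$ changes $S=-\operatorname{tr}\rho\ln\rho$ at the rate $xF+\sigma$, where $\sigma(x,\rho)=\langle v,v\rangle$. At $\rho=\pi_x$ we also have $x^2\langle N,N\rangle=K(x)$.

From $\mathcal M\le b$ we get $\sigma\ge\|Y\|^2/b$. The map $\rho\mapsto Y$ is linear. If $Y=0$ and $\rho$ is Hermitian, then $\rho\pi_x^{-1}$ commutes with $A$ and $A^\dagger$, so $\rho$ is a multiple of $\pi_x$. Consequently there is a constant $C>0$ such that

$$\sigma(x,\rho)\ge C^{-1}\|\rho-\pi_x\|^2\qquad(0\le x\le X). \tag{10}$$

### 4.4 The storage function at leading order

We take

$$\Psi=\Lambda S+\Lambda's+W(\rho),\qquad \Lambda=1+\varepsilon\lambda,\quad\Lambda'=1+\varepsilon\lambda',$$

with $\lambda,\lambda'$ bounded and with $W$ depending only on the spectrum of $\rho$. Then $\Omega$ and the pulses leave $\Psi$ unchanged, and

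$$\begin{aligned}
R_i={}&\gamma_i\left[(c_i-\Lambda)xF(x,\rho)-\Lambda\sigma(x,\rho)\right]+\gamma_0\left[(\Lambda'-\Lambda)zF(z,\rho)-\Lambda\sigma(z,\rho)\right]\\
&+g_i\left[(c_i-\Lambda')(1-\theta)-\Lambda'(1-\theta)^2/\theta\right]-\dot W .
\end{aligned}\tag{11}$$

All order symbols below refer to $\varepsilon\to0$. Call $W$ *small* if it is a linear combination of finitely many fixed smooth spectral functions, where:

- a function whose gradient vanishes at every $\pi_x$ has a coefficient $o(1)$;
- any other function has a coefficient $o(\varepsilon)$.

Introduce scaled coordinates $(x,\zeta,\xi)$ by

$$\rho\propto e^{\varepsilon\zeta-xN},\qquad\theta=1-\varepsilon\xi,$$

with $\zeta$ Hermitian modulo scalars.

Let $W$ be small, and put $d=\|\rho-\pi_x\|+|1-\theta|$. Both fluxes $F$ and the dissipative part of $\dot\rho$ are $O(d)$, while $\|\nabla W\|=o(1)(\varepsilon+d)$. By (10) and (11), with a larger $C$,

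$$R_i\le-C^{-1}d^2+C\varepsilon d .$$

So $R_i\le0$ outside a fixed bounded set of scaled coordinates.

On bounded sets, $\dot\rho/\varepsilon$ is smooth in $(\varepsilon,x,\zeta,\xi)$ up to $\varepsilon=0$, and $\nabla W/\varepsilon\to0$ in $C^2$. Put

$$\alpha_i=(e_i-\lambda)/2,\qquad\beta_i=(e_i-\lambda')/2 .$$

Using (9) and completing squares, we find that $R_i/\varepsilon^2-r_i\to0$ in $C^2$ on bounded sets, uniformly in $\lambda,\lambda'$, where

$$\begin{aligned}
r_i={}&K(x)\left[\gamma_i\alpha_i^2+\gamma_0(\alpha_i-\beta_i)^2\right]+g_i\beta_i^2\\
&-\gamma_i|\zeta+\alpha_ixN|^2-\gamma_0|\zeta+(\xi+\alpha_i-\beta_i)xN|^2-g_i(\xi-\beta_i)^2 .
\end{aligned}\tag{12}$$

The norm is that of $\langle\cdot,\cdot\rangle$ at $(x,\pi_x)$. All three squares vanish at

$$\mathsf z_i:\qquad x=x_0,\quad\zeta=-\alpha_ix_0N,\quad\xi=\beta_i,$$

and the maximum of $r_i$ is

$$m_i=K_0\left[\gamma_i\alpha_i^2+\gamma_0(\alpha_i-\beta_i)^2\right]+g_i\beta_i^2 .$$

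If $\alpha_i\ne0$, assumption (A) makes $\mathsf z_i$ the unique maximum point, with negative definite Hessian. This proves the following.

**Lemma.** *If $W$ is small, then $\sup R_i=\varepsilon^2(m_i+o(1))$, uniformly for bounded $\lambda,\lambda'$. If $(\lambda,\lambda')$ converges to a limit with $\alpha_i\ne0$, then also:*

1. *Points with $R_i\ge\varepsilon^2(m_i-o(1))$ converge to $\mathsf z_i$ in scaled coordinates.*
2. *A critical point of $R_i$ that converges to $\mathsf z_i$ is, for small $\varepsilon$, the unique global maximum point of $R_i$.*

For the second statement, $R_i$ is strictly concave on a fixed small ball around $\mathsf z_i$, and outside that ball it is less than at the centre.

### 4.5 The best fast cycle

Define

$$G(t_H)=\min_{\lambda,\lambda'}\left\{\sum_it_i\left[K_0\gamma_i(e_i-\lambda)^2+g_i(e_i-\lambda')^2\right]+K_0\gamma_0(\lambda-\lambda')^2\right\}. \tag{13}$$

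This equals $4\min\sum_it_im_i$, and it is the conductance of a Wheatstone bridge. It is continuous, vanishes at $t_H=0$ and $t_H=1$, and is positive in between.

For $0<t_H<1$ the minimizer is unique and satisfies

$$\sum_it_i\omega_i=0,\qquad\sum_it_i\left[g_i\beta_i-K_0\gamma_0(\alpha_i-\beta_i)\right]=0, \tag{14}$$

where $\omega_i=\gamma_i\alpha_i+\gamma_0(\alpha_i-\beta_i)$. These equations express each of $\lambda,\lambda'$ as a weighted mean of $0$, $1$ and the other, so both lie in $(0,1)$. Hence $\alpha_H>0>\alpha_L$. Since $\alpha_i-\beta_i$ does not depend on $i$, we have $\omega_H>\omega_L$, and (14) gives $\omega_H>0$.

Let $G$ reach its maximum $G_0$ at $t_0$. From now on $(\lambda,\lambda')$ is the minimizer at $t_0$. The condition $G'(t_0)=0$ gives $m_H=m_L=G_0/4$. Any other maximum point of $G$ would then have the same minimizer, and the first equation in (14) would force it to equal $t_0$. So $t_0$ is unique.

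For diagonal states with populations $p_k$, put $y_k=\ln(p_{k-1}/p_k)$ and use the coordinates

$$u=(u_1,\hat u),\qquad u_1=y_1,\qquad\hat u=(y_2-y_1,\dots,y_n-y_{n-1}).$$

The thermal states are those with $\hat u=0$. Let $f_i=\dot u$ during stroke $i$.

At diagonal points converging to $\mathsf z_i$, the current from level $k-1$ to level $k$ is $\varepsilon\omega_ix_0b(x_0)w_k\pi_{x_0,k}+o(\varepsilon)$. It follows that

$$\dot y_k=\varepsilon\omega_ix_0\delta_k+o(\varepsilon). \tag{15}$$

A fast cycle is a zero of $\mathcal C=\sum_it_i(f_i,\dot s_i)$. Consider the equilibrium point $t_H=t_0$, $x_i=x_0$, $\theta_i=1$, $\rho=\pi_{x_0}$. We claim that the Jacobian of $\mathcal C$ with respect to $(u,\theta_H)$ is invertible there. By (9), the spin equations for a vector in its kernel give

$$\delta\ln\rho=\varpi x_0N\,\delta\theta_H\ \text{ modulo scalars},\qquad\varpi=\frac{t_H\gamma_0}{\gamma_0+\sum_it_i\gamma_i}<t_H .$$

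The remaining equation is $\left[t_Hg_H+\gamma_0K_0(t_H-\varpi)\right]\delta\theta_H=0$. So the kernel is trivial.

Now take $t_H=t_0$, $\rho=\pi_{x_0}$, $x_i=x_0(1-\varepsilon\alpha_i)$ and $\theta_i=1-\varepsilon\beta_i$. By (14), $\mathcal C=O(\varepsilon^2)$. The implicit function theorem turns this into a fast cycle by an $O(\varepsilon^2)$ change of $(u,\theta_H)$. Equations (8) and (12) then give $\Phi^*\ge\varepsilon^2(G_0/4-o(1))$.

Conversely, apply the Lemma with $W=0$ and with the minimizer of (13) at each $t_H$. This shows that every fast cycle has $\Phi\le\varepsilon^2(G(t_H)/4+o(1))$, uniformly in $t_H$. Therefore

$$\Phi^*=\varepsilon^2\left(G_0/4+o(1)\right), \tag{16}$$

and optimal fast cycles have $t_H\to t_0$. By (8) and part 1 of the Lemma, their two strokes converge to $\mathsf z_H$ and $\mathsf z_L$. In particular they are interior points of the control range.

### 4.6 The exact storage function

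Choose an optimal fast cycle, with state $u_*=(y,0)$. We now correct $\Psi$ so that both of its strokes become exact critical points of the $R_i$.

**The linear correction.** Let $R_i^0$ be (11) with $W=0$. By (8), the cycle maximizes $\sum_it_iR_i^0$ subject to $\mathcal C=0$. So there are Lagrange multipliers $\mu\in\mathbb R^n$ and $\mu'\in\mathbb R$ such that the functions

$$\tilde R_i=R_i^0-\mu\cdot f_i-\mu'\dot s_i$$

satisfy, at the two strokes,

$$\partial_x\tilde R_i=\partial_\theta\tilde R_i=0,\qquad\sum_it_i\ell_i=0,\qquad\tilde R_H=\tilde R_L=\Phi^*. \tag{17}$$

Here $\ell_i=\nabla_u\tilde R_i$. The last condition follows from stationarity in $t_H$ and from (8).

The strokes converge to critical points of the $r_i$. Hence the derivatives of $R_i^0$ in scaled coordinates are $o(\varepsilon^2)$, and its derivatives in $u$ and $\theta$ are $o(\varepsilon)$. The invertibility of the Jacobian then gives

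$$\mu=o(\varepsilon),\qquad\mu'=o(\varepsilon).$$

It follows that the scaled derivatives of $\tilde R_i$ are also $o(\varepsilon^2)$, so $\ell_i=o(\varepsilon)$.

The first component of $\ell_i$ is smaller still. Varying $x$ at fixed $(\zeta,\xi)$ shifts $x$ and $u_1$ equally and leaves $\hat u$ and $\theta$ fixed. Since $\partial_x\tilde R_i=0$,

$$\ell_{i,1}=o(\varepsilon^2). \tag{18}$$

**The quadratic correction.** Write $f_H=(f_1,\hat f)$ and $\ell_H=(\ell_1,\hat\ell)$. We construct a symmetric matrix $E$ with $Ef_H=\ell_H$.

If $n=1$, then $\delta_1=-(a+b)w_1\neq0$. By (15) and (18) we may take $E=\ell_1/f_1=o(\varepsilon)$.

If $n\ge2$, then (15) and (B) show that $|\hat f|$ is of order exactly $\varepsilon$, while $f_1=O(\varepsilon)$. Put

$$E=\begin{pmatrix}0&E_1^{\mathsf T}\\E_1&\hat E\end{pmatrix},\qquad E_1=\frac{\ell_1\hat f}{|\hat f|^2},\qquad\hat E=\frac{\hat k\hat f^{\mathsf T}+\hat f\hat k^{\mathsf T}}{|\hat f|^2}-\frac{(\hat k\cdot\hat f)\,\hat f\hat f^{\mathsf T}}{|\hat f|^4},$$

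where $\hat k=\hat\ell-f_1E_1$. Then $Ef_H=\ell_H$, with $E_1=o(\varepsilon)$ and $\hat E=o(1)$.

In both cases $Ef_L=\ell_L$ as well, because $\sum_it_if_i=0$ and $\sum_it_i\ell_i=0$.

**Assembling $\Psi$.** Regard $u$ as a function of the decreasingly ordered eigenvalues of $\rho$. Let $\chi$ be a fixed smooth spectral cutoff that equals $1$ near $\pi_{x_0}$ and is supported where the eigenvalues are positive and distinct. Replace $\Lambda'$ by $\Lambda'+\mu'$, and set

$$W=\chi\left[\mu\cdot(u-u_*)+\tfrac12(u-u_*)^{\mathsf T}E\,(u-u_*)\right]. \tag{19}$$

This $W$ is small. All its coefficients are $o(\varepsilon)$ except those of the functions $\chi\hat u_j\hat u_l$, which are $o(1)$. The gradients of these functions vanish at every thermal state.

On diagonal states near $u_*$ we now have

$$R_i=\tilde R_i-(u-u_*)^{\mathsf T}Ef_i .$$

By (17) and $Ef_i=\ell_i$, at stroke $i$ this function equals $\Phi^*$ and is stationary in $x$, $\theta$ and $u$.

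It is also stationary in the off-diagonal directions. Indeed, $R_i$ is invariant under $\rho\mapsto e^{\mathrm i\varphi N}\rho e^{-\mathrm i\varphi N}$, and averaging over $\varphi$ annihilates every off-diagonal variation.

Part 2 of the Lemma now gives, for all sufficiently small $\varepsilon$,

$$R_i(x,\theta,\rho)\le\Phi^*(\varepsilon)\quad\text{for all admissible }x,\theta\text{ and all }\rho>0, \tag{20}$$

with equality only at stroke $i$ of the chosen fast cycle.

During isolation, only the $\gamma_0$ terms remain in (11), including in $\dot W$. The argument of Section 4.4, with $z$ in place of $x$, bounds them by $\varepsilon^2[K_0\gamma_0(\alpha_H-\beta_H)^2+o(1)]$. This is less than $\Phi^*=\varepsilon^2(m_H+o(1))$.

### 4.7 The efficiency

Integrating these bounds over a period $\tau$ gives

$$\int_0^\tau c_iq_i\le\tau\Phi^*+\Psi(\tau)-\Psi(0).$$

This holds for initial states of full rank, which (6) preserves, and by continuity for all initial states. So every cycle has $\Phi\le\Phi^*$.

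By the equality case of (20), any other optimal fast cycle has the same two strokes. Since $f_H\ne0$, it also has the same time fractions.

Finally, run the two optimal strokes with a small period $\tau$. The periodic spin state is $\pi_y+O(\tau)$, and the mean of $\dot s$ is $O(\tau)$. By the invertibility of the Jacobian, an $O(\tau)$ change of $\theta_H$ makes this mean zero. The result is a cycle whose heats are within $O(\tau)$ of those of the fast cycle. We have proved:

**Theorem 1.** *Assume (A) and (B). There is $\varepsilon_0>0$, depending only on the rates and on $X$ and $\Theta$, with the following property. For $0<\varepsilon\le\varepsilon_0$, the supremum of $\Phi$ over all cycles equals $\Phi^*(\varepsilon)$, and exactly one fast cycle attains it.*

Let $P_*(\varepsilon)$ and $\eta_*(\varepsilon)$ be the power and efficiency of this fast cycle, for

$$0<\varepsilon\le\varepsilon_1:=\min(\varepsilon_0,\,T_H/T_L-1).$$

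The Clausius inequality and $\Phi^*>0$ give $Q_H>0$, and then $\kappa\le1$ gives $P_*>0$. Both functions are continuous, because the maximizer over a fixed compact set is unique. Also $\eta_*<\eta_C$, since $\theta_H\ne1$ produces entropy.

From the limit of the hot stroke and from (14),

$$Q_H/T_H=\varepsilon t_0\left(K_0\gamma_H\alpha_H+g_H\beta_H\right)+o(\varepsilon)=\varepsilon G_0/2+o(\varepsilon).$$

Together with (16), this gives

$$\eta_*=\eta_C-\frac{T_L}{2T_H}\varepsilon+o(\varepsilon),\qquad P_*=\frac{G_0}{2}(T_H-T_L)\,\varepsilon+o(\varepsilon).$$

Put $\eta_0=\eta_*(\varepsilon_1)$. Given $\eta\in[\eta_0,\eta_C)$, take the least $\varepsilon$ with $\eta_*(\varepsilon)=\eta$. The bracket in (3) is positive at $\eta$ and does not decrease with the efficiency. By Theorem 1, every engine cycle of efficiency at least $\eta$ therefore has $P\le P_*(\varepsilon)$. The same holds for fast cycles.

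For $\varepsilon'<\varepsilon$ we have $\eta_*(\varepsilon')>\eta$. Finite-period approximations with $\varepsilon'\uparrow\varepsilon$ thus have efficiency above $\eta$ and power tending to $P_*(\varepsilon)$. This gives our main result.

**Theorem 2.** *Assume (A) and (B), and let $T_H>T_L$ be arbitrary. There is $\eta_0<\eta_C$ such that, for $\eta_0\le\eta<\eta_C$, the supremum of the power over all cycles of efficiency at least $\eta$ is exactly*

$$P_{\max}(\eta)=\max\left\{\eta\,t_HT_Hq_H\ :\ \sum_it_i\dot s_i=0,\quad t_LT_Lq_L=-(1-\eta)\,t_HT_Hq_H\right\}. \tag{21}$$

*The maximum is over the five numbers $t_H,x_H,x_L,\theta_H,\theta_L$, with $q_i$ and $\dot s_i$ given by (6) and (7).*

*If $T_H/T_L\le1+\varepsilon_0$, then $P_{\max}(\eta_0)$ is the supremum of the power over all cycles, so (21) is the whole trade-off curve.*

*Along the curve, as $P\to0$,*

$$\eta=1-\frac{T_L}{T_H}-\frac{T_L}{T_H(T_H-T_L)}\,\frac{P}{G_0}+o(P), \tag{22}$$

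*where $G_0$ is the maximum of (13).*

The efficiency found by Malaver (2019) is the end point $P=0$ of this curve.

### 4.8 A medium for which fast driving is not optimal

The threshold $\varepsilon_0$ cannot be chosen independently of the medium. The example below combines fast and slow switching, a device used in periodic control by Gilbert (1976).

Fix any $c=T_H/T_L>1$ and take $c_H=c$, so that $\Phi=P/T_L$. Let $n=2$, $w_1=1$ and $w_2=w\le1$. Use Ohmic rates, with $\gamma_H=\gamma_L=1$ and $\gamma_0=0$. Then

$$K=\frac{x^3e^{-x}(1+we^{-x})}{1-e^{-3x}},\qquad(\ln K)''\le-\frac2{x^2}+e^{-x}<0,$$

and $\delta_2-\delta_1=b(2-w)+a(1-2w)>0$. So (A) and (B) hold for large $X$.

**Fast driving.** Consider the zero-period limit with a fixed field direction and any number of strokes $j$. The spin state is some $\pi_y$, and the spin contributes $\Gamma(y)\Pi$ to $\Phi$, where

$$\Pi=\sum_jt_jc_jx_j\phi_j,\qquad\phi_j=a(x_j)(e^y-e^{x_j}),\qquad\sum_jt_j\phi_j=0 .$$

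Let $\psi(y)$ be the supremum of $\Pi/(1+e^y)$ over all such data with $x_j\ge0$.

We can write $\Pi=\sum_jt_j(c_jx_j-y)\phi_j$. A term is positive only for a hot stroke with $y/c<x_j<y$. Since $a$ is decreasing,

$$\psi(y)\le(c-1)\,y\,a(y/c).$$

Thus $\psi$ is bounded and tends to zero at infinity. Its supremum $\psi^*$ is positive, as two strokes with $x_H<x_L<cx_H$ show. The population $\pi_{y,2}$ is bounded below on bounded sets of $y$, so

$$\sup_y\,(1-\pi_{y,2})\,\psi(y)=\psi^*-\Delta,$$

where $\Delta>0$ depends only on $c$.

Now $\Gamma(y)\le(1+w)(1-\pi_{y,2})/(1+e^y)$. The translational contribution is bounded by (5). Hence every fast-driven protocol has

$$\Phi\le(1+w)(\psi^*-\Delta)+g(\sqrt c-1)^2 . \tag{23}$$

**A better cycle.** The number $\psi^*$ is the fast-driving optimum for levels $0$ and $1$ alone. Choose a finite-period cycle $\mathcal O$ of these two levels with $\Phi(\mathcal O)>\psi^*-\Delta/4$.

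Keep $\theta=1$, so that the atomic motion exchanges no heat. Repeat $\mathcal O$ for a time $\tau$, and then hold $x=X$ at the cold reservoir for a time $\nu\tau$. This strong pulse serves to empty level $2$.

For $w=0$ the population $p_2$ is constant. Each pulse lowers $\int c_iq_i$ by at most $X$. The exponentially decaying transient after it changes this integral by an amount bounded independently of $\tau$. Hence

$$\Phi\ge\frac{(1-p_2)\,\Phi(\mathcal O)-C/\tau}{1+\nu},$$

with $C$ independent of $\tau$.

For $w>0$, periodicity of $p_2$ gives $\overline{bp_2}=\overline{ap_1}\le1$ for the time averages. Let $w\to0$ with the protocol fixed. By the Arzelà–Ascoli theorem, the periodic solutions converge along subsequences to periodic solutions with $w=0$. Since $b(X)\ge X$, every such limit has

$$p_2\le\frac{1+\nu}{\nu X}.$$

Now choose, in this order, $\nu$ small, $X$ large, $\tau$ large, and $w$ and $g$ small. The cycle then has $\Phi>\psi^*-\Delta/2$, which exceeds (23). We have proved:

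**Theorem 3.** *For every $T_H>T_L$ there is a three-level medium satisfying (A) and (B) with the following property. Some cycle of finite period delivers strictly more power than the fast-driving optimum, taken over any number of strokes. Both protocols use a field of fixed direction.*

## 5. Conclusions

We have extended the Carnot efficiency of a paramagnetic gas to the exact power–efficiency curve (21), valid on an interval of efficiencies and for every spin. On that interval the atomic motion should follow a short Carnot cycle while the spins follow a short Otto cycle. Longer periods, extra strokes, rotating fields and coherent pulses bring no gain. This identifies a class of multilevel engines with limited control for which fast driving is globally optimal, as asked by Cavina et al. (2021). Theorem 3 shows that it is not optimal for all such engines.

The result has limits. The proof gives no numerical value for $\varepsilon_0$. It assumes that all three spin relaxation channels share the function $b$, and that the field can reach the optimal value $x_0$. Theorem 3 uses very unequal transition rates, so it does not decide whether (21) holds at all efficiencies for dipole coupling with $J\ge1$. That question remains open.
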